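\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\T}{\mathcal{T}}

\title[Subnormal Rhaly matrices]{Hyponormality and subnormality for Rhaly matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B20, 47B37, 30E05}
\keywords{Rhaly matrices; Ces\`aro operator; subnormal operators; hyponormal operators; Newton polynomials.}

\begin{document}
\begin{abstract}
We determine all the subnormal Rhaly (or terraced) matrices on $\ell^2$. Apart from a trivial rank-one case, they are the scalar multiples of the matrices generated by $(\frac1j,\frac1{k+1},\frac1{k+2},\ldots)$, where $1\le j\le k$ are integers. This is a converse to the Kriete--Trutt theorem on the Ces\`aro operator. We also characterize the hyponormal Rhaly matrices and compute their spectrum. These results settle a problem that originates in the work of Rhaly and was stated as open by Gallardo-Guti\'errez--Partington.
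\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Every complex sequence $\alpha=(\alpha_n)_{n\ge0}$ generates a Rhaly matrix
\[
R_\alpha=\begin{pmatrix}
\alpha_0&0&0&\cdots\\
\alpha_1&\alpha_1&0&\cdots\\
\alpha_2&\alpha_2&\alpha_2&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},\qquad (R_\alpha f)(n)=\alpha_n\sum_{k=0}^nf(k).
\]
We regard it as an operator on $\ell^2$, whose standard basis is $\{\e^n\}_{n\ge0}$. The model case $\alpha_n=1/(n+1)$ is the Ces\`aro operator $\mathcal C$.

The properties of $R_\alpha$ that depend only on the size of $\alpha$ are well understood. Boundedness is covered by a theorem of Bennett \cite{Be}. Bellavita, Dellepiane and Stylogiannis \cite{BDS} describe boundedness, compactness and membership in the Schatten classes $\mathcal S^q$, $q>1$, by dyadic conditions.

The deepest properties of $\mathcal C$ are of another nature. Brown, Halmos and Shields \cite{BHS} proved that $\mathcal C$ is \emph{hyponormal}, that is, $\mathcal C\mathcal C^*\le\mathcal C^*\mathcal C$. Kriete and Trutt \cite{KT} then proved that it is \emph{subnormal}: it is the restriction of a normal operator to an invariant subspace. Cowen \cite{Co} gave a second proof, based on semigroups.

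Rhaly \cite{R89} began the search for the sequences $\alpha$ that share these properties, and he obtained necessary conditions for hyponormality when $\alpha$ is real. Sufficient conditions and examples are in \cite{R14,R18}. Subnormality has been studied for the family $\alpha_n=1/(n+\kappa)$, $\kappa\ge1$. It holds when $\kappa$ is an integer (Ghosh, Rhoades and Trutt \cite{GRT}, see also \cite{KST}) and it is known to fail otherwise, see \cite{RT}. Gallardo-Guti\'errez and Partington \cite[Section 1]{GP} record as open the characterization of the hyponormal and of the subnormal Rhaly matrices.

In this article we solve both problems for arbitrary complex sequences. Hyponormality reduces to a scalar recursion. Subnormality, which is our main concern, is rigid: up to scalar multiples, only countably many Rhaly matrices have it. The list consists of the known examples and of a family which seems to be new, whose first member is generated by $(1,\frac13,\frac14,\frac15,\ldots)$.

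\section{Main results}

\subsection{Analytic functionals and notation}
The letters $C,c$ stand for positive constants that may change from line to line. For a holomorphic function $g$ we put $g^*(z)=\overline{g(\bar z)}$.

A linear functional $\gamma$ on the entire functions is \emph{carried} by a compact segment $I$ if $|\gamma(g)|\le C_U\sup_U|g|$ for each neighborhood $U$ of $I$. It then acts on the functions holomorphic near $I$, and it is determined by its values on polynomials. A functional is carried by $I$ if and only if its Cauchy transform $\widehat\gamma(\zeta)=\gamma\bigl(\frac1{w-\zeta}\bigr)$, which is holomorphic at infinity, extends holomorphically to $\mathbb C\setminus I$. By P\'olya's theorem, an entire function of $s$ has the form $\gamma(e^{sw})$, with $\gamma$ carried by $I$, if and only if it is $O\bigl(\exp(\max_{w\in I}\re (sw)+\eta|s|)\bigr)$ for every $\eta>0$. See \cite[Chapter 1]{BG}.

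We write $(g\gamma)(f)=\gamma(gf)$ and $\gamma^*(f)=\overline{\gamma(f^*)}$. If $g$ is entire, so is $\widehat{g\gamma}-g\widehat\gamma$. In particular, if $g$ has only simple zeros and $g\gamma=0$, then $\gamma$ is a finite combination of point masses at zeros of $g$.

We will often use the following consequence of the Blaschke condition.
\begin{enumerate}
\item[(U)] A holomorphic function of polynomial growth in a right half-plane is identically zero if it vanishes on an infinite sequence with $|x_{k+1}-x_k-1|\le\frac12$.
\end{enumerate}

\subsection{Main theorems}
If $\alpha$ is a multiple of $\e^0$, then $R_\alpha$ is normal and has rank at most one. We call such sequences \emph{trivial}. When no $\alpha_n$ vanishes, we call $\lambda_n=1/\alpha_n$ the \emph{nodes}.

\begin{theorem}\label{T:hypo}
Let $R_\alpha$ be bounded, with $\alpha$ not trivial. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
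\item $R_\alpha$ is hyponormal.
\item No $\alpha_n$ vanishes, and the recursion
\[
p_0=|\lambda_0|^2,\qquad p_{n+1}=|\lambda_{n+1}|^2-|\lambda_n|^2-\frac{|\lambda_n|^2\,|\lambda_{n+1}-\lambda_n|^2}{p_n}
\]
produces only strictly positive numbers.
\end{enumerate}
In this case $(|\lambda_n|)_n$ is strictly increasing, there is $L\in\mathbb C\setminus\{0\}$ such that
\begin{equation}\label{E:asym}
\lambda_{n+1}-\lambda_n\to\frac1L,\qquad \sum_n|\arg(L\lambda_n)|^2<\infty,
\end{equation}
and the spectrum of $R_\alpha$ is the disk $\{|\zeta-L|\le|L|\}$.
\end{theorem}

\begin{theorem}\label{T:sub}
Let $R_\alpha$ be bounded, with $\alpha$ not trivial. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $R_\alpha$ is subnormal.
\item There are $L\in\mathbb C\setminus\{0\}$ and integers $1\le j\le k$ such that
\[
\alpha=L\Bigl(\frac1j,\ \frac1{k+1},\ \frac1{k+2},\ \frac1{k+3},\ \ldots\Bigr).
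\]
\end{enumerate}
\end{theorem}

The previously known examples are those with $j=k$. The operators $\mathcal C_\nu g(z)=\int_{[0,1]}\frac{g(tz)}{1-tz}\,d\nu(t)$ of \cite{GGM} are the Rhaly matrices generated by the moments of $\nu$. Hence, for a complex measure $\nu$, the operator $\mathcal C_\nu$ is subnormal on $H^2$ exactly when $\nu$ is a multiple of $\delta_0$ or of $t^{k-1}dt+(\frac1j-\frac1k)\delta_0$, with integers $1\le j\le k$.

\subsection{Plan of the proof}
As in \cite{KT}, subnormality means that certain Newton polynomials are orthonormal for a planar measure (Section \ref{S:newton}). The positivity of this measure attaches to each node an analytic functional carried by a segment, and hence an exact identity for the sequence of nodes (Section \ref{S:funct}). Three of these identities define a holomorphic dynamical system. The remaining ones force its complex orbits to reproduce the original nodes (Section \ref{S:orbits}). In Section \ref{S:rigid} we apply this twice: after a full turn around infinity, and along an orbit running from $-\infty$ to $+\infty$. The second construction borrows the idea of the \'Ecalle--Voronin horn maps of parabolic dynamics, see \cite{Vo}. The outcome is that the nodes are eventually in arithmetic progression. Section \ref{S:end} identifies the progression and the initial terms.

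\section{Hyponormality of $R_\alpha$}

\begin{proof}[Proof of Theorem \ref{T:hypo}]
\emph{The criterion.} We have
\[
R_\alpha(\e^n-\e^{n+1})=\alpha_n\e^n,\qquad R_\alpha^*\e^n=\bar\alpha_n(\e^0+\dots+\e^n).
\]
Suppose that $R_\alpha$ is hyponormal and $\alpha_n=0$. Since $\ker R_\alpha\subseteq\ker R_\alpha^*$, also $\alpha_{n+1}=0$, and so on. Then $R_\alpha$ has finite rank, hence it is normal. The equality $\|R_\alpha\e^0\|=\|R_\alpha^*\e^0\|$ shows that $\alpha$ is trivial.

We may thus assume that no $\alpha_n$ vanishes, so that $R_\alpha^*$ is injective. On finitely supported sequences define $T\e^n=\lambda_n(\e^n-\e^{n+1})$, and let $T'$ be the conjugate transpose matrix. Then $R_\alpha Tf=f=R_\alpha^*T'f$, and $T$ has dense range. By Douglas' lemma, $R_\alpha$ is hyponormal if and only if $R_\alpha=R_\alpha^*B$ for a contraction $B$. This equation is equivalent to $BT=T'$. Hence hyponormality means that $\|Tf\|^2-\|T'f\|^2\ge0$ for all finitely supported $f$.

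Put $r_n=|\lambda_n|$ and $r_{-1}=0$. The matrix of this form is tridiagonal. Its diagonal entries are $r_n^2-r_{n-1}^2$, and its off-diagonal entries have modulus $r_n|\lambda_{n+1}-\lambda_n|$. Its leading principal minors are $p_0\cdots p_n$, as long as these are defined. So (ii) implies (i).

Conversely, let the form be nonnegative. If $\lambda_{n+1}=\lambda_n$, then row $n+1$ has diagonal entry zero. The whole row then vanishes, and $\lambda_{n+2}=\lambda_{n+1}$. By induction this contradicts $\alpha\in\ell^2$. So no off-diagonal entry vanishes. A first vanishing minor would therefore be followed by a negative one, and (ii) follows.

\emph{The asymptotics.} By (ii), $d_n=r_{n+1}-r_n>0$. Put
\[
\kappa_n=\frac{p_n}{r_n^2},\quad q_n=\frac{p_n}{r_n},\quad \xi_n=\frac{d_n}{q_n}-1,\quad \eta_n=\frac{|\lambda_{n+1}-\lambda_n|^2-d_n^2}{q_n^2}\ge0.
\]
By the Cauchy--Schwarz inequality,
\[
r_{n+1}^2\le(r_n^2+p_n)(1+d_n^2/p_n)\le(1+\kappa_n)(r_{n+1}^2-p_{n+1}).
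\]
Thus $1/\kappa_{n+1}\ge1/\kappa_n+1$, and $\kappa_n\le1/(n+1)$. The recursion can be rewritten as
\[
\frac{q_{n+1}}{q_n}=1+\frac{\kappa_n\xi_n-(1-\kappa_n)\xi_n^2-\eta_n}{1+\kappa_n(1+\xi_n)}.
\]
For $n\ge1$ the numerator is at most $\kappa_n^2-\xi_n^2/4-\eta_n$. Since $q_{n+1}>0$, this forces $\xi_n<4$, so the denominator lies in $[1,4]$. Consequently,
\[
\log(q_{n+1}/q_n)\le\kappa_n^2-(\xi_n^2+\eta_n)/16,
\]
and $q_n$ has a limit $q\ge0$. If $q=0$, then $r_n=o(n)$. This is impossible, because testing $R_\alpha$ on $\e^0+\dots+\e^n$ gives $(n+1)\sum_{k\ge n}|\alpha_k|^2\le\|R_\alpha\|^2$. Hence $q>0$, $\sum(\xi_n^2+\eta_n)<\infty$ and $d_n\to q$.

Let $\zeta_n=\lambda_n/r_n$. Since $q_n^2\eta_n=r_nr_{n+1}|\zeta_{n+1}-\zeta_n|^2$, the sequence $(n+1)(\zeta_{n+1}-\zeta_n)$ is in $\ell^2$. Applying $\mathcal C^*$ to it, we see that $\zeta_n$ has a limit $\zeta_\infty$ and that $(\zeta_\infty-\zeta_n)_n\in\ell^2$. This gives \eqref{E:asym} with $1/L=q\zeta_\infty$.

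\emph{The spectrum.} We argue along the lines of \cite{BHS,R89}. Normalize $L=1$ and put
\begin{equation}\label{E:psi}
\psi_n(z)=\prod_{k=0}^{n-1}(1-\alpha_kz).
\end{equation}
If $\re z>\frac12$, then $(\overline{\psi_n(z)})_n\in\ell^2$ is an eigenvector of $R_\alpha^*$ with eigenvalue $1/\bar z$. So the spectrum contains the disk.

If $\re z<\theta<\frac12$ and $z$ is not a node, the triangular matrix $(T-z)^{-1}$ has entries
\[
\alpha_m\psi_n(z)/\psi_{m+1}(z)=O\bigl((m+1)^{\theta-1}(n+1)^{-\theta}\bigr),\qquad m\ge n.
\]
It is bounded by Schur's test, and $I+z(T-z)^{-1}$ is the inverse of $I-zR_\alpha$. So a point of the spectrum outside the disk is isolated. By \cite{St} it is an eigenvalue, and by hyponormality the eigenvector $f$ is also an eigenvector of $R_\alpha^*$. The equation for $R_\alpha^*$ gives $f(m)=f(0)\overline{\psi_m(z)}$, where $1/z$ is the eigenvalue. Then $f(0)\ne0$, and the equation for $R_\alpha$ gives $z=\lambda_0$. Thus $f$ is a multiple of $\e^0$, which is not an eigenvector of $R_\alpha$.
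\end{proof}

\section{Newton measures}\label{S:newton}
From now on the nodes are nonzero and $\lambda_{n+1}-\lambda_n\to1$. We write $X=z+\bar z$. The Newton polynomials \eqref{E:psi} satisfy
\begin{gather}
z\psi_n=\lambda_n(\psi_n-\psi_{n+1}),\label{E:rec}\\
\frac1{z-\zeta}=\sum_{m<n}\frac{\alpha_m\psi_m(z)}{\psi_{m+1}(\zeta)}+\frac{\psi_n(z)}{\psi_n(\zeta)(z-\zeta)}.\label{E:newton}
\end{gather}

\begin{definition}
A Newton measure for $(\lambda_n)_n$ is a positive measure $\mu$ on $\{\re z\ge\frac12\}$ for which $(\psi_n)_{n\geq0}$ is orthonormal. We let $\mathcal H_n$ be the closed span of $\{\psi_m:m\ge n\}$ in $L^2(\mu)$.
\end{definition}

\begin{lemma}\label{L:model}
$R_\alpha$ is subnormal if and only if $(\lambda_n)_n$ has a Newton measure $\mu$. In this case:
\begin{enumerate}[label=(\alph*)]
\item $\int e^{\eta|z|}d\mu<\infty$ for some $\eta>0$, and $\mu$ is unique;
\item each $\mathcal H_n$ is invariant under multiplication by $e^{-tz}$, $t\ge0$, and by $(z-\zeta)^{-1}$, $\re\zeta<\frac12$;
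\item $|\psi_n|^2\mu$ is the Newton measure of $(\lambda_n,\lambda_{n+1},\ldots)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the minimal normal extension of $R_\alpha$. It is injective, because $R_\alpha$ has dense range. Its spectrum is contained in that of $R_\alpha$, see \cite[Chapter II]{Con}, which is $\{|\zeta-1|\le1\}$. Since $N^{-1}\e^n=\lambda_n(\e^n-\e^{n+1})$, we have $\e^n=\psi_n(N^{-1})\e^0$. So the spectral measure of $N^{-1}$ at $\e^0$ is a Newton measure.

Conversely, let $\mu$ be a Newton measure. By \eqref{E:rec},
\[
(\psi_n-\psi_l)/z=\sum_{n\le m<l}\alpha_m\psi_m,
\]
and $\psi_l\to0$ weakly. Thus $R_\alpha$ is unitarily equivalent to the restriction to $\mathcal H_0$ of multiplication by $1/z$.

The functions in (b) are bounded pointwise limits of polynomials in $1/z$ on the closed half-plane, which proves (b). By \eqref{E:rec}, $\|z^k\|_{L^2(\mu)}\le C^kk!$, which gives the exponential moment. So $\mu$ is determined by its moments, and these are determined by the nodes. Part (c) is immediate.
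\end{proof}

For $\lambda_n=n+1$ we denote the Newton polynomials by $\varphi_n$. The measure $\mu_{\mathcal C}$ of Kriete and Trutt \cite{KT} lives on the lines $X=l$, $l=1,2,\ldots$, where it has density $|\Gamma(z)|^2/(2\pi(l-1)!)$. By Mellin inversion of the beta integral, the $l$-th line contributes $(1+e^\tau)^{-l}$ to $\int e^{-\tau z}d\mu_{\mathcal C}$, for $|\im\tau|<\pi$. Hence
\begin{equation}\label{E:KT}
\int e^{-tz-s\bar z}\,d\mu_{\mathcal C}=\frac1{e^t+e^s-1},
\end{equation}
both for small complex $t,s$ and for real $t,s$ with $t+s\ge0$. Since $e^{-tz}=e^{-t}\sum_n\varphi_n(z)(1-e^{-t})^n$, this confirms that $\mu_{\mathcal C}$ is the Newton measure of $(n+1)_n$.

Fix integers $1\le j\le k$. Multiplying \eqref{E:newton}, with $n=k$, by $\varphi_k(\zeta)$ and letting $\zeta\to j$, we get
\begin{equation}\label{E:g}
g_{j,k}(z):=\frac{\varphi_k(z)}{1-z/j}=\binom kj^{-1}\sum_{m=j-1}^{k-1}\binom m{j-1}\varphi_m(z).
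\end{equation}
The coefficients lie in $[0,j/k]$ and their sum is $1$. In particular, $\|g_{j,k}\|\le1$ in $L^2(\mu_{\mathcal C})$.

\begin{lemma}\label{L:examples}
The sequence $(j,k+1,k+2,\ldots)$ has the Newton measure
\[
\mu_{j,k}=|g_{j,k}|^2\mu_{\mathcal C}+\bigl(1-\|g_{j,k}\|^2\bigr)\delta_j.
\]
\end{lemma}

\begin{proof}
This is a probability measure. For $n\ge1$ we have $\psi_n(j)=0$ and $\psi_ng_{j,k}=\varphi_{k+n-1}$. These polynomials are orthonormal in $L^2(\mu_{\mathcal C})$ and orthogonal to $g_{j,k}$.
\end{proof}

\section{Analytic functionals attached to the nodes}\label{S:funct}
In Sections \ref{S:funct}--\ref{S:rigid} we assume that $(\lambda_n)_n$ has a Newton measure $\mu$, and we prove that $\lambda_{n+1}-\lambda_n=1$ for large $n$. Put $\beta_n=\re\lambda_n$. By Lemma \ref{L:model}(c) we may delete finitely many nodes, so we assume that
\[
\beta_0\ge2,\qquad|\lambda_{n+1}-\lambda_n-1|\le\tfrac1{10}\quad(n\ge0).
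\]
It follows from \eqref{E:asym} that
\begin{equation}\label{E:small}
\prod_n\frac{|\lambda_n|}{\beta_n}<\infty,\quad\sum_n\Bigl|\frac1{\beta_n}-\re\alpha_n\Bigr|<\infty,\quad\sum_{n\ge m}|\im\alpha_n|=O(m^{-1/2}).
\end{equation}

\begin{definition}
We set
\[
y_m=\sum_{k<m}\alpha_k-i\sum_{k\ge0}\im\alpha_k,\qquad E_m(z)=e^{y_mz}\prod_{k\ge m}(1-\alpha_kz)e^{\alpha_kz}.
\]
For $\tau\ge0$ and $\re s\ge-\tau/2$, we set
\[
H_{n,m}(\tau,s)=\int\psi_n\overline{\psi_m}\,e^{-\tau z-sX}\,d\mu.
\]
\end{definition}

Note that $\re y_m\sim\log m$ and $\im y_m=O(m^{-1/2})$. Moreover, $E_m=(1-\alpha_mz)E_{m+1}$, $\psi_m=E_0/E_m$ and $|H_{n,m}|\le1$.

Let $\omega$ be the harmonic measure of the slit $[0,\infty)$ in the slit half-plane $\{\re s>-\frac12\}\setminus[0,\infty)$. Extended by $1$ on the slit, it is continuous and positive on $\{\re s>-\frac12\}$.

\begin{lemma}\label{L:H}
For $n\ge m$, $\tau>0$ and $\re s>-\tau/2$,
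\[
|H_{n,m}(\tau,s)|\le C^{n+1}e^{-\beta_n\tau\,\omega(s/\tau)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:model}(b), $H_{n,l}(t,0)=0$ for $l<n$. By \eqref{E:rec},
\begin{equation}\label{E:ode}
\partial_\tau H_{n,l}=-\lambda_n(H_{n,l}-H_{n+1,l}).
\end{equation}
Solving this system, we find for $l\ge n$ the convolution on $[0,\infty)$
\begin{equation}\label{E:conv}
H_{n,l}(t,0)=\lambda_n\cdots\lambda_{l-1}\,\bigl(e^{-\lambda_n\cdot}*\dots*e^{-\lambda_l\cdot}\bigr)(t).
\end{equation}
Let $b\le\beta_n$ be real. Multiply each factor by $e^{bt}$, and estimate the first one in $L^\infty$ and the others in $L^1$. By \eqref{E:small},
\[
|H_{n,l}(t,0)|\le Ce^{-bt}|\lambda_n\alpha_l|\prod_{k=n+1}^l(1-b/\beta_k)^{-1}.
\]
For $s\ge0$, Parseval's identity gives
\[
H_{n,m}(\tau,s)=\sum_{l\geq n}H_{n,l}(\tau+s,0)\overline{H_{m,l}(s,0)}.
\]
Using $b=\beta_n$ in the first factor and $b=-\beta_n$ in the second, we get
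\[
|H_{n,m}(\tau,s)|\le C|\lambda_n|^2e^{-\beta_n\tau}\prod_{k>n}(1-\beta_n^2/\beta_k^2)^{-1}.
\]
The product is at most $\prod_{k\ge1}(1+4\beta_n^2/k^2)\le e^{2\pi\beta_n}$. This proves the lemma for $s\ge0$. Since $|H_{n,m}|\le1$, the two-constants theorem gives the general case.
\end{proof}

\begin{lemma}\label{L:gamma}
For each $j\geq0$ there are a constant $c_j\ne0$ and a functional $\gamma_j$, carried by the segment $I_j=[0,2\beta_j]-\lambda_j$, such that for all $m\geq0$ and $s\in\mathbb C$
\begin{gather}
\lim_{\tau\to\infty}e^{\lambda_j\tau}H_{j,m}(\tau,s)=c_j\,\gamma_j\bigl(e^{-s(w+\lambda_j)}\psi_m^*(w)\bigr),\label{E:limit}\\
\gamma_j(\psi_m^*)=\alpha_mE_{m+1}(\lambda_j).\label{E:gamma}
\end{gather}
\end{lemma}

\begin{proof}
For a polynomial $q$, put
\[
J_q(\tau,s)=\int q(z)e^{-\tau(z-\lambda_j)-sX}d\mu.
\]
If $\psi_{j+1}$ divides $q$, then $q$ is a combination of the $\psi_n$ with $n>j$. Since $\omega(s/\tau)\to1$, Lemma \ref{L:H} shows that in this case $J_q=O(e^{-\tau/2})$ as $\tau\to\infty$, locally uniformly in $s\in\mathbb C$.

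For $n>j$, let $q_n(z)=\psi_n(z)/((z-\lambda_j)\psi_n'(\lambda_j))$. Then
\[
\partial_\tau J_{q_n}=-e^{\lambda_j\tau}H_{n,0}/\psi_n'(\lambda_j).
\]
So $J_{q_n}(\tau,\cdot)$ converges locally uniformly to an entire function $J$. The limit does not depend on $n$, because $\psi_{j+1}$ divides $q_n-q_{j+1}$.

Let $\eta>0$, $s\neq0$ and $\tau_0=2\max(0,-\re s)+\eta|s|$. For $\tau\ge\tau_0$, the point $s/\tau$ stays in a compact subset of $\{\re s>-\frac12\}$ that depends only on $\eta$. Choose $n$ such that $\beta_n\omega\ge\beta_j+1$ on this set. Then
\[
|J(s)|\le|J_{q_n}(\tau_0,s)|+\int_{\tau_0}^\infty|\partial_\tau J_{q_n}|\,d\tau\le C_\eta e^{\beta_j\tau_0}.
\]
By P\'olya's theorem, $J(s)=\gamma(e^{-s(w+\lambda_j)})$ with $\gamma$ carried by $I_j$.

Now $q_{j+1}=\psi_j/\psi_j(\lambda_j)$, and $\overline{\psi_m(z)}=\psi_m^*(X-z)$ differs from $\psi_m^*(X-\lambda_j)$ by $z-\lambda_j$ times a polynomial in $z$ and $X$. Powers of $X$ correspond to derivatives in $s$, which commute with our limits. Hence the limit in \eqref{E:limit} equals $\psi_j(\lambda_j)\gamma(e^{-s(w+\lambda_j)}\psi_m^*)$.

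For $s=0$, this limit is zero if $m<j$. By \eqref{E:conv}, for $m\geq j$ it equals $\lambda_j\cdots\lambda_{m-1}\prod_{k=j+1}^m(\lambda_k-\lambda_j)^{-1}$. In both cases it is $\lambda_j\alpha_mE_{m+1}(\lambda_j)/E_{j+1}(\lambda_j)$. So a nonzero multiple of $\gamma$ has the required properties.
\end{proof}

We put $G_j=E_0^*\gamma_j$. The next lemma shows that the left ends of all the $G_j$ are governed by a single positive measure.

\begin{lemma}\label{L:left}
There is a finite positive measure $\nu$, with compact support and $\min\operatorname{supp}\nu=1$, such that $F(y)=\int e^{-yt}d\nu(t)$ has the following property. For every $j$ and every neighborhood $U$ of $I_j$,
\[
G_j\bigl(e^{-y(w+\lambda_j)}g(w)\bigr)=F(y)\bigl(g(1-\lambda_j)+o(1)\bigr)
\]
as $\re y\to\infty$ with $\im y$ bounded, uniformly for $g$ in bounded subsets of $H^\infty(U)$. In the same regime, $F(y)\ne0$ and $F'(y)/F(y)\to-1$.
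\end{lemma}

\begin{proof}
Let $t_m=\re y_{m+1}$ and $\Phi(\xi)=\sum_m|\alpha_m|^2e^{\xi t_m}$. This series has abscissa of convergence $1$, so by Landau's theorem $\Phi$ is singular at $\xi=1$. Observe that
\begin{equation}\label{E:Easym}
E_{m+1}(z)=e^{t_mz}\bigl(1+O(m^{-1/4})\bigr),\qquad|z|\le m^{1/4}.
\end{equation}
Let $\zeta=\xi-\lambda_j$. For $\re\xi<-1$, the identities \eqref{E:newton} and \eqref{E:gamma} give
\begin{equation}\label{E:cauchy}
\widehat\gamma_j(\zeta)=\sum_m\frac{|\alpha_m|^2E_{m+1}(\lambda_j)}{\psi_{m+1}^*(\zeta)}.
\end{equation}
Multiplying by $E_0^*(\zeta)$ and using \eqref{E:Easym}, we see that $\widehat G_j(\xi-\lambda_j)-\Phi(\xi)$ extends holomorphically to $\re\xi<\frac54$.

Next, let $\mu_X$ be the distribution of $X$ under $\mu$. It lives on $[1,\infty)$. For real $\xi<1$, by \eqref{E:newton} and Lemma \ref{L:model}(b),
\[
\widehat\mu_X(\xi)=\frac1{2\pi}\int_{\mathbb R}\Bigl\|\frac1{z-\xi/2-iv}\Bigr\|^2_{L^2(\mu)}dv=\sum_m|\alpha_m|^2e^{\xi t_m}K_m(\xi),
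\]
where
\[
K_m(\xi)=\frac1{2\pi}\int_{\mathbb R}\chi_m(\tfrac\xi2+iv)\chi_m^*(\tfrac\xi2-iv)\,dv,\qquad\chi_m(z)=\frac{e^{-t_mz}}{\psi_{m+1}(z)}.
\]
For $|\re z|\le1$ we have $|\chi_m(z)|\le C/(1+|z|)$, uniformly in $m$. This follows from \eqref{E:small}, because $|\lambda_0-z|\ge c(1+|z|)$ and $|\lambda_k-z|\ge\beta_k-\re z$. By \eqref{E:Easym}, $\chi_m=(1+O(m^{-1/4}))/E_0$ for $|z|\le m^{1/4}$. Therefore $K_m=K+O(m^{-1/4})$ uniformly on $|\xi|<2$, where $K$ is defined like $K_m$ with $1/E_0$ in place of $\chi_m$. The function $K$ is holomorphic, and positive on $(-2,2)$. We conclude that $\widehat\mu_X-K\Phi$ extends holomorphically to a neighborhood of $1$. In particular, $1\in\operatorname{supp}\mu_X$.

Take $\eta>0$ small and let $\nu$ be the restriction of $K^{-1}\mu_X$ to $[1,1+\eta]$. Then $\widehat\nu-\Phi$ is holomorphic on $\{\re\xi<1\}\cup\{|\xi-1|<\eta\}$, and so is $\widehat G_j(\xi-\lambda_j)-\widehat\nu(\xi)$. Thus, in the variable $t=w+\lambda_j$, the functional $G_j$ is the sum of $\nu$ and of a functional carried by $[1+\eta,2\beta_j]$. The latter contributes $O(e^{-(1+\eta/2)\re y})=o(F(\re y))$. Finally, the probability measures $e^{-t\re y}d\nu(t)/F(\re y)$ converge weakly to $\delta_1$. All the assertions follow.
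\end{proof}

\section{Complex orbits}\label{S:orbits}

\subsection{The dynamical system}
By Lemma \ref{L:left}, the function $-\log F$ is univalent on a half-strip $\{\re y>C,\ |\im y|<5\pi\}$. So $x=1/F(y)$ has an inverse $y=Y(x)$, defined for large $x$ on the part $|\arg x|<4\pi$ of the Riemann surface of the logarithm. As $x\to\infty$,
\[
Y(x)\sim\log x,\qquad xY'(x)\to1,\qquad\im Y(x)-\arg x\to0.
\]

Fix an open disk $\Delta$, centered at $0$, that contains $I_0,I_1,\lambda_0,\lambda_1$. A \emph{state} is a pair $P=(x,\hh)$, where $\hh=(h,\tilde h)\in H^\infty(\Delta)^2$. Given a state and a number $\delta$, put
\[
\tilde y=Y(x),\quad y=\tilde y+\delta,\quad E_P(z)=e^{yz+h(z)},\quad\tilde E_P(w)=e^{\tilde yw+\tilde h(w)}.
\]
Consider the following equations in $\delta$ and two more unknowns $u,v$:
\[
(A_j)\quad G_j\Bigl(\frac1{\tilde E_P}\Bigr)=\frac{E_P(\lambda_j)}{u-\lambda_j},\qquad\quad
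(\tilde A_j)\quad G_j^*\Bigl(\frac1{E_P}\Bigr)=\frac{\tilde E_P(\bar\lambda_j)}{v-\bar\lambda_j}.
\]
We \emph{define} $\delta,u,v$ as functions of $P$ by $(A_0)$, $(A_1)$ and $(\tilde A_0)$. To see that this is possible, let $o(1)$ refer to $|x|\to\infty$, $\|\hh\|\to0$. By Lemma \ref{L:left}, for $j=0,1$ the equation $(A_j)$ reads
\[
u=\lambda_j+xe^{\lambda_j\delta}(1+o(1)),
\]
where the error is holomorphic in $P$ and independent of $\delta$. Since $\lambda_0\ne\lambda_1$, Rouch\'e's theorem gives a unique solution $\delta$ in a fixed small disk. It is holomorphic in $P$, and $\delta=o(1)$, $u=x(1+o(1))$. By Lemma \ref{L:left} again, $(\tilde A_0)$ gives $v=x(1+o(1))$.

Define the map $\T P=(x^+,h^+,\tilde h^+)$ by $Y(x^+)=Y(x)+1/v$ and
\[
h^+(z)=h(z)-\log\Bigl(1-\frac zu\Bigr)-\frac zu,\qquad\tilde h^+(w)=\tilde h(w)-\log\Bigl(1-\frac wv\Bigr)-\frac wv.
\]
For suitable $\epsilon$ and $\rho_0$, it is holomorphic on
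\[
\mathcal U=\{|x|>\rho_0,\ |\arg x|<3\pi,\ \|\hh\|<\epsilon\},
\]
and on this set
\begin{equation}\label{E:step}
|u/x-1|,\ |v/x-1|,\ |x^+-x-1|\le10^{-3},\qquad\|\hh^+-\hh\|\le C|x|^{-2}.
\end{equation}

The nodes give an orbit of $\T$. For large $m$, write $E_m(z)=e^{y_mz+h_m(z)}$ on $\Delta$, with $h_m\to0$, and let $P_m=(1/F(\bar y_m),h_m,h_m^*)$. By \eqref{E:gamma}, each of the equations $(A_j)$, $(\tilde A_j)$ holds at $P_m$ for large $m$, with
\[
\delta=y_m-\bar y_m,\quad u=\lambda_m,\quad v=\bar\lambda_m,\quad E_P=E_m,\quad\tilde E_P=E_m^*.
\]
By uniqueness, these are the values of $\delta,u,v$ at $P_m$. Hence $\T P_m=P_{m+1}$, and along this orbit we also have
\[
(B)\qquad y(\T P)=y(P)+1/u(P).
\]

For $n=0,1,2$, let $V_n=\{e^{\pi in}\xi:|\arg(\xi-\rho)|<\frac{3\pi}4\}$. These are sectors on the Riemann surface, and $V_0\cap V_1$ and $V_1\cap V_2$ are quarter-planes. Put $\T_0=\T_2=\T$ and $\T_1=\T^{-1}$.

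\begin{lemma}\label{L:leaves}
Let $\rho$ be large. If $x\in V_n$ and $\|\hh\|<\epsilon/2$, then all the iterates $\T_n^k(x,\hh)$, $k\ge0$, are defined and lie over $V_n$, and their second components converge. For $\|\ba\|<\epsilon/8$, the states for which the limit is $\ba$ form the graph $\Lambda_{n,\ba}$ of a function $\hh=\ba+O(1/|x|)$ on $V_n$, which is holomorphic in $(x,\ba)$.
\end{lemma}

\begin{proof}
Apply Cauchy's estimates to \eqref{E:step}, on a slightly smaller set than $\mathcal U$. The derivative $\partial x^+/\partial\hh$ is bounded, and the other three blocks of the derivative of $\T-I$ are $O(1/|x|)$. So, in a norm $|x|+C\|\hh\|$ and for large $|x|$, that derivative has norm at most $\frac12$. By the contraction principle, $\T$ is injective and has a holomorphic inverse there.

By \eqref{E:step}, the iterates stay over $V_n$ and satisfy $|x_k|\ge c(|x|+k)$. Hence the limit exists, is holomorphic in $(x,\hh)$, and equals $\hh+O(1/|x|)$. Cauchy's estimates and the contraction principle let us solve for $\hh$.
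\end{proof}

We call the sets $\Lambda_{n,\ba}$ \emph{leaves}. Each of them is invariant under $\T_n$. Write $\ba=(a,\tilde a)$, $u_k=u(\T^kP)$ and $v_k=v(\T^kP)$. By the definition of $\T$,
\begin{align}
E_P(z)&=e^{yz+a(z)}\prod_{k\ge0}(1-z/u_k)e^{z/u_k}&&\text{on }\Lambda_{0,\ba}\text{ and }\Lambda_{2,\ba},\label{E:fwd}\\
1/E_P(z)&=e^{-yz}\prod_{k<0}(1-z/u_k)e^{z/u_k}&&\text{on }\Lambda_{1,0}.\label{E:bwd}
\end{align}
The same formulas hold for $\tilde E_P$, with $\tilde y,\tilde a,v_k$. We use them to continue $E_P$ and $\tilde E_P$ outside $\Delta$.

Let $\Lambda$ be a leaf with $n=0$ or $n=2$, and identify $V_n$ with its projection on the plane. Let $\mathbb H=\{\re z>M\}$, with $M$ large and independent of $\Lambda$. By \eqref{E:step}, Rouch\'e's theorem and Cauchy's estimates, $u$ maps $\{P\in\Lambda:u(P)\in\mathbb H\}$ conformally onto $\mathbb H$. It conjugates $\T$ to an injective map $f_\Lambda\colon\mathbb H\to\mathbb H$ with $|f_\Lambda(z)-z-1|\le\frac1{10}$. In the same way, $v$ gives a map $\tilde f_\Lambda$.

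For $\Lambda=\Lambda_{0,0}$ we simply write $f,\tilde f$. Let $m_1$ be the first index with $\lambda_{m_1}\in\mathbb H$. We take $M$ so large that $m_1\geq1$ and $P_m\in\Lambda_{0,0}$ for $m\ge m_1$. Then $f(\lambda_m)=\lambda_{m+1}$ and $\tilde f(\bar\lambda_m)=\bar\lambda_{m+1}$ for $m\geq m_1$.

\subsection{A reciprocity identity}
We first show that the right ends of the $G_j$ are bounded independently of $j$.

\begin{lemma}\label{L:right}
Each $G_j$ is carried by $I_j\cap\{\re w\le M\}$. Moreover, $G_j(g/E_m^*)=\gamma_j(g\psi_m^*)$ for all $m\ge m_1$ and all entire $g$.
\end{lemma}

\begin{proof}
Let $w_0$ be the right endpoint of the smallest subsegment of $I_j$ that carries $G_j$. Use $v\in\mathbb H$ as a coordinate on $\Lambda_{0,0}$. By \eqref{E:fwd}, the right-hand side of $(A_j)$ is holomorphic on $\mathbb H$, and the left-hand side is holomorphic for $\re v>\max(M,\re w_0)$. For large $\re v$ both have polynomial growth, and they agree at $v=\bar\lambda_m$ for large $m$. By (U), they agree for $\re v>\max(M,\re w_0)$.

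Suppose that $\re w_0>M$. Write $1/\tilde E_P(w)=g_v(w)/(w-v)$. The function $g_v(w)$ is holomorphic and zero-free for $v\in\mathbb H$ and $\re w<\re v+\frac12$. We have
\[
G_j(1/\tilde E_P)=g_v(v)\,\widehat G_j(v)+G_j\Bigl(\frac{g_v(w)-g_v(v)}{w-v}\Bigr),
\]
and the last term is holomorphic near $v=w_0$. By $(A_j)$, the function $\widehat G_j$ extends holomorphically to a disk around $w_0$. This contradicts the minimality of the subsegment, and proves the first claim.

It follows that $(A_j)$ holds at $P_l$ for all $l\ge m_1$, that is, $G_j(1/E_l^*)=\gamma_j(\psi_l^*)$. This is the second claim for $g=\psi_l^*/\psi_m^*$, $l\ge m$, and these functions span the polynomials.
\end{proof}

For $j,l\ge m_1$ we can now consider the equation
\[
(C_{j,l})\quad\tilde E_P(\bar\lambda_l)\,G_j\Bigl(\frac1{(w-\bar\lambda_l)\tilde E_P(w)}\Bigr)=E_P(\lambda_j)\,G_l^*\Bigl(\frac1{(z-\lambda_j)E_P(z)}\Bigr).
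\]
It holds at $P_m$ for every $m\ge m_1$. Indeed, both sides vanish for $m=m_1$. When $m$ increases by one, the left-hand side decreases by
\[
\bar\alpha_mE_{m+1}^*(\bar\lambda_l)\,G_j(1/E_m^*)=|\alpha_m|^2E_{m+1}^*(\bar\lambda_l)E_{m+1}(\lambda_j),
\]
and by symmetry so does the right-hand side.

We call $(A_j)$, $(\tilde A_j)$, $(B)$ and $(C_{j,l})$ the \emph{relations}.

\begin{lemma}\label{L:transfer}
Each relation holds on $\Lambda_{0,0}$, $\Lambda_{1,0}$ and $\Lambda_{2,0}$, provided that $\rho$ is increased by an amount depending on the relation.
\end{lemma}

\begin{proof}
Enlarge $\Delta$ so that it contains the points and segments occurring in the relation, and increase $\rho_0,\rho$ accordingly. This does not change $\delta,u,v$. The new leaves $\Lambda_{n,0}$ restrict to parts of the old ones, consistently with \eqref{E:fwd} and \eqref{E:bwd}. The difference $\Xi$ of the two sides of the relation is now a holomorphic function of the state, of polynomial growth in $x$. By (U), if $\Xi$ vanishes on the tail of a $\T_n$-orbit in a leaf, it vanishes on that leaf. So $\Xi=0$ on $\Lambda_{0,0}$.

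Suppose that $\Xi=0$ on $\Lambda_{n,0}$, where $n=0$ or $1$. For $x\in V_n\cap V_{n+1}$, let $P(x)$ be the point of $\Lambda_{n,0}$ over $x$. Fix $k\ge0$. If $x$ is far from the boundary of the quarter-plane, then $\T_{n+1}^kP(x)=\T_n^{-k}P(x)$ still belongs to $\Lambda_{n,0}$. So the holomorphic function $\Xi(\T_{n+1}^kP(x))$ vanishes for such $x$, and hence on all of $V_n\cap V_{n+1}$.

Since $k$ is arbitrary, $\Xi$ vanishes on the leaf $\Lambda_{n+1,\ba}$ through $P(x)$. Here $\ba=O(1/|x|)$. Letting $x\to\infty$, we get $\Xi=0$ on $\Lambda_{n+1,0}$.
\end{proof}

\subsection{Uniqueness of the orbit}
\begin{definition}
A leaf $\Lambda_{n,\ba}$, with $n\in\{0,2\}$, is admissible if:
\begin{itemize}
\item $e^{-a}$ and $e^{-\tilde a}$ extend to entire functions $\Pi$ and $\tilde\Pi$ such that $\Pi(\lambda_j)\tilde\Pi(\bar\lambda_j)\ne0$ for all $j$;
\item each relation holds on the tail of some orbit in the leaf, with $E_P,\tilde E_P$ continued meromorphically by \eqref{E:fwd}.
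\end{itemize}
\end{definition}

Let $\Lambda^+$ be the part of an admissible leaf $\Lambda$ that lies over the sector $|\arg(x-2M)|<\pi/4$. There $\re u>M+2$ and $\re v>M+2$. By Lemma \ref{L:right}, both sides of every relation are holomorphic on $\Lambda^+$. By (U) and analytic continuation, \emph{all} the relations hold on $\Lambda^+$. Fix $j_0\ge m_1$, independent of $\Lambda$, such that the points of $\Lambda$ with $u=\lambda_j$ or $v=\bar\lambda_j$, $j\ge j_0$, belong to $\Lambda^+$.

\begin{lemma}\label{L:unique}
Let $\Lambda$ be admissible, and let $Q\in\Lambda$ be the point with $u(Q)=\lambda_{j_0}$. Then $f_\Lambda=f$, $\tilde f_\Lambda=\tilde f$, and $v(Q)=\bar\lambda_{j_0-r}$ for an integer $r\le j_0-m_1$. If $\theta=y(Q)-y_{j_0}$ and $\tilde\theta=\tilde y(Q)-\bar y_{j_0-r}$, then
\begin{equation}\label{E:unique}
G_j\Bigl(\frac{e^{-\tilde\theta w}\,\tilde\Pi}{E_m^*}\Bigr)=\frac{e^{\theta\lambda_j}}{\Pi(\lambda_j)}\,G_j\Bigl(\frac1{E_{m+r}^*}\Bigr),\qquad j\ge0,\quad m\ge j_0-r.
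\end{equation}
\end{lemma}

\begin{proof}
The functional $\sigma=G_{j_0}/\tilde E_Q$ is not zero, because by $(A_{j_0})$ and \eqref{E:fwd}
\[
\sigma\bigl(1-w/v(Q)\bigr)=G_{j_0}(1/\tilde E_{\T Q})\ne0.
\]
Since $\widehat\sigma$ is holomorphic at infinity, $\widehat\sigma(\bar\lambda_l)\ne0$ for all large $l$. On the other hand $E_Q(\lambda_{j_0})=0$, so $(C_{j_0,l})$ says that $\tilde E_Q(\bar\lambda_l)\,\widehat\sigma(\bar\lambda_l)=0$. Therefore every $\bar\lambda_l$ with $l$ large is a zero of $\tilde E_Q$, that is, one of the points $v_k=v(\T^kQ)$, $k\geq0$.

In both sequences the steps differ from $1$ by at most $\frac1{10}$. Hence $\tilde f_\Lambda(\bar\lambda_l)=\bar\lambda_{l+1}$ for large $l$, and $\tilde f_\Lambda=\tilde f$ by (U). Since $\tilde f$ is injective and $\re v_k>M+2$, we can go back along the orbit and obtain $v(Q)=\bar\lambda_{j_0-r}$. The symmetric argument, which starts at the point with $v=\bar\lambda_{j_0}$ and uses $(B)$, gives $f_\Lambda=f$.

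Now let $P=\T^kQ$ and $m=j_0-r+k$. Then $u(P)=\lambda_{m+r}$ and $v(P)=\bar\lambda_m$. By $(B)$ and the definition of $\T$,
\begin{equation}\label{E:y}
y(P)=y_{m+r}+\theta,\qquad\tilde y(P)=\bar y_m+\tilde\theta.
\end{equation}
Thus $E_P=e^{\theta z}E_{m+r}/\Pi$ and $\tilde E_P=e^{\tilde\theta w}E_m^*/\tilde\Pi$. Comparing $(A_j)$ at $P$ and at $P_{m+r}$ gives \eqref{E:unique}.
\end{proof}

\section{Rigidity of the nodes}\label{S:rigid}
We first apply Lemma \ref{L:unique} after a full turn around infinity.

\begin{lemma}\label{L:lattice}
Each $G_j$ is a finite combination of point masses at points of $\mathbb Z-\lambda_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:transfer}, the leaf $\Lambda_{2,0}$ is admissible, with $\Pi=\tilde\Pi=1$. Along the orbit of $Q$ we have $\delta\to0$, $v/x\to1$ and $\arg x\to2\pi$. By \eqref{E:y}, the first fact gives $\theta=\tilde\theta$ and the third gives $\im\theta=2\pi$. The second gives
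\[
e^{-\theta}=\lim_mF(\bar y_m+\theta)/F(\bar y_m)=1.
\]
So $\theta=2\pi i$. By \eqref{E:unique} and Lemma \ref{L:right},
\begin{equation}\label{E:twist}
\gamma_j\bigl(e^{-2\pi i(w+\lambda_j)}\psi_m^*\bigr)=\gamma_j(\psi_{m+r}^*),\qquad j\ge0,\quad m\ge j_0-r.
\end{equation}

We claim that $r=0$. Fix $m\ge j_0-r$ and put
\[
D_n(\tau)=H_{n,m}(\tau,2\pi i)-H_{n,m+r}(\tau,0),\qquad\tau\ge0.
\]
Then $|D_n|\le2$, and $(e^{\lambda_n\tau}D_n)'=\lambda_ne^{\lambda_n\tau}D_{n+1}$ by \eqref{E:ode}. By \eqref{E:limit} and \eqref{E:twist}, $e^{\lambda_n\tau}D_n(\tau)\to0$ as $\tau\to\infty$, for every $n$.

Let $k$ be large, $b=(\beta_{k-1}+\beta_k)/2$ and $S_n=\sup_{\tau\ge0}e^{b\tau}|D_n(\tau)|$. Since $\omega(2\pi i/\tau)\ge\frac34$ for $\tau\ge C$, Lemma \ref{L:H} gives $S_{2k}\le C^k$. Integrate the differential equation from $0$ when $n\ge k$, and from $\infty$ when $n<k$. In both cases we get
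\[
S_n\le2+\frac{|\lambda_n|}{|\beta_n-b|}\,S_{n+1}.
\]
Hence $1+S_n\le Ck\,|n-k+\frac12|^{-1}(1+S_{n+1})$ for $n<2k$. By Stirling's formula, $S_0\le C^k$, that is, $|D_0(\tau)|\le C^ke^{-b\tau}$. Letting $k\to\infty$, we find that $D_0(\tau)=0$ for large $\tau$.

By Lemma \ref{L:model}(a), $D_0$ is analytic on $[0,\infty)$. So it vanishes identically, and then so does every $D_n$. The equality $D_{m+r}(0)=0$ reads
\[
\int\psi_{m+r}\overline{\psi_m}\,e^{-2\pi iX}d\mu=1.
\]
By the equality case of the Cauchy--Schwarz inequality, $|\psi_{m+r}|=|\psi_m|$ almost everywhere, and this holds for every $m\ge j_0-r$. But $\psi_m\to0$ pointwise on $\{\re z\ge\frac12\}$, while $\|\psi_m\|=1$. Hence $r=0$.

Now \eqref{E:unique} says that $(e^{-2\pi i(w+\lambda_j)}-1)G_j/E_{j_0}^*$ annihilates the polynomials. So $(e^{-2\pi i(w+\lambda_j)}-1)G_j=0$, and the lemma follows.
\end{proof}

The second application uses an orbit that is infinite in both directions.

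\begin{lemma}\label{L:horn}
There is an entire function $\Psi\not\equiv0$, of order at most one, which is constant on the support of each $G_j$. If $\Psi$ has period $1$, then $\lambda_{n+1}-\lambda_n=1$ for large $n$.
\end{lemma}

\begin{proof}
For $x\in V_0\cap V_1$, let $P(x)$ be the point of $\Lambda_{1,0}$ over $x$. The states $\T^kP(x)$ are defined for all $k\in\mathbb Z$, and \eqref{E:bwd} holds at each of them. Thus $1/E_P$ and $1/\tilde E_P$ are entire at these states, and they depend holomorphically on $x$.

Write each relation in terms of these entire functions. For instance, $(A_j)$ becomes $(u-\lambda_j)E_P(\lambda_j)^{-1}G_j(1/\tilde E_P)=1$. For fixed $k$, the relation at $\T^kP(x)$ is then an equation between holomorphic functions of $x\in V_0\cap V_1$. By Lemma \ref{L:transfer}, it holds when $x$ is far from the boundary of this quarter-plane. Hence every relation holds for all $x$ and $k$.

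Choose $x$ large and outside the countable set where some $u_k$ equals some $\lambda_j$, or some $v_k$ equals some $\bar\lambda_j$. The forward orbit of $P(x)$ lies in a leaf $\Lambda=\Lambda_{0,\ba}$ with $\ba=O(1/|x|)$. Comparing \eqref{E:fwd} with \eqref{E:bwd}, we see that $\Lambda$ is admissible, with
\[
\Pi(z)=\prod_{k\in\mathbb Z}(1-z/u_k)e^{z/u_k},\qquad\tilde\Pi(w)=\prod_{k\in\mathbb Z}(1-w/v_k)e^{w/v_k}.
\]
As $\ba\to0$, the point $Q$ of Lemma \ref{L:unique} tends to $P_{j_0}$. So $r=0$ if $x$ is large enough.

Put $\Psi=e^{-\tilde\theta w}\tilde\Pi$. It has order at most one, because $|v_k|\ge c|k|$. By \eqref{E:unique},
\[
\bigl(\Psi-e^{\theta\lambda_j}/\Pi(\lambda_j)\bigr)G_j=0,
\]
so $\Psi$ is constant on the support of $G_j$.

If $\Psi$ has period $1$, then $v_k+1$ is a zero of $\Psi$, and so $v_{k+1}=v_k+1$ for large $k$. By (U), $\tilde f(w)=\tilde f_\Lambda(w)=w+1$.
\end{proof}

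\begin{theorem}\label{T:arith}
We have $\lambda_{n+1}-\lambda_n=1$ for all large $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:horn}, we may assume that $\Psi_1(w)=\Psi(w+1)-\Psi(w)$ is not identically zero. Then $\Psi_1$ has $O(N^{1.1})$ zeros in $|w|\le2N$.

By \eqref{E:gamma} and Lemma \ref{L:right}, the nonzero functional $G_j/E_{m_1}^*$ annihilates the polynomials of degree less than $j-m_1$. So $G_j$ has more than $j-m_1$ atoms. By Lemmas \ref{L:right} and \ref{L:lattice}, they are among the points $l-\lambda_j$ with $l$ an integer in $[0,\beta_j+M]$. Since $\beta_j\sim j$, for large $j$ there are at least $j/2$ atoms $w$ such that $w+1$ is also an atom. Each of them is a zero of $\Psi_1$.

Nodes that are not congruent modulo $\mathbb Z$ give disjoint sets of zeros. Hence the nodes $\lambda_j$ with $N\le j\le1.1N+1$ fall into $O(N^{0.1})$ classes modulo $\mathbb Z$. The difference $\lambda_{j+1}-\lambda_j$ is determined by the classes of its two terms. So it takes only $O(N^{0.2})$ values for $N\le j\le1.1N$.

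For $x\in V_0$, let $d(x)=u(\T P)-u(P)$, where $P$ is the point of $\Lambda_{0,0}$ over $x$. This function is holomorphic and $O(|x|)$. It takes the value $\lambda_{j+1}-\lambda_j$ at the point $1/F(\bar y_j)\sim j$. Thus, for each large real $N$, it takes one and the same value at no fewer than $cN^{0.8}$ points of the disk $|x-N|<N/8$. Subtract this value and divide by the corresponding Blaschke product of the disk $|x-N|<N/2$. By the maximum principle and Cauchy's estimate,
\[
|d'(N)|\le Ce^{-cN^{0.8}}.
\]
Moreover, $d'$ is bounded on the sector $|\arg(x-2\rho)|<0.7\pi$. In the variable $(x-2\rho)^{5/7}$ it becomes a bounded function on the right half-plane which decays faster than every exponential on the positive axis. Such a function is zero. So $d$ is constant, and its value is $\lim(\lambda_{j+1}-\lambda_j)=1$.
\end{proof}

\section{Proof of Theorem \ref{T:sub}}\label{S:end}
We still have to see how a sequence of nodes can be extended backwards. Suppose that $(a,b_0,b_1,\ldots)$ has a Newton measure $\mu$. The Newton measure of $(b_n)_n$ is then $\mu'=|1-z/a|^2\mu$. Since $1$ is orthogonal in $L^2(\mu)$ to the polynomials vanishing at $a$, we get that
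\begin{equation}\label{E:back}
(z-a)^{-1}\text{ is in }L^2(\mu')\text{ and is orthogonal to the polynomials.}
\end{equation}

\begin{lemma}\label{L:back}
Let $k\ge0$ be an integer and $0<|a|<k+1$. If \eqref{E:back} holds for $\mu'=|\varphi_k|^2\mu_{\mathcal C}$, then $a\in\{1,\ldots,k\}$.
\end{lemma}

\begin{proof}
For small $\eta>0$, the function
\[
Z(t,s)=\int\frac{e^{-tz-s\bar z}}{\bar z-\bar a}\,d\mu'
\]
is holomorphic on the convex set $\{\re t>2,\ |\re s|<1,\ |\im(t-s)|<\eta\}$. For real $t$ we have $Z(t,0)=0$, by Lemma \ref{L:model}(b). Since $X$ is an integer almost everywhere, also $Z(t+2\pi i,2\pi i)=0$. By \eqref{E:KT},
\[
-\partial_s(e^{\bar as}Z)=e^{\bar as}\varphi_k(-\partial_t)\varphi_k(-\partial_s)\sum_{l\ge0}e^{-(l+1)t}(1-e^s)^l.
\]
Integrating for real $t,s$ and continuing analytically, we obtain
\[
-e^{\bar as}Z(t,s)=\sum_{l\ge k}\varphi_k(l+1)e^{-(l+1)t}\int_0^se^{\bar a\sigma}\varphi_k(-\partial_\sigma)(1-e^\sigma)^l\,d\sigma.
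\]
For $s=2\pi i$ every term must vanish. For $l=k$, integration by parts produces no boundary terms, and the integral equals
\[
\varphi_k(\bar a)\,\frac{k!\,(e^{2\pi i\bar a}-1)}{\bar a(\bar a+1)\cdots(\bar a+k)},
\]
where the singularities are removable. It vanishes only if $a$ is an integer different from $0,-1,\ldots,-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sub}]
Lemmas \ref{L:model} and \ref{L:examples} show that (ii) implies (i).

Let $R_\alpha$ be subnormal. By Theorem \ref{T:hypo}, the moduli of the nodes increase strictly, and we may normalize $L=1$. By Theorem \ref{T:arith}, some tail of the nodes has the form $(n+\kappa)_{n\ge0}$ with $\re\kappa\ge2$. Apply Lemma \ref{L:gamma} to this tail. By \eqref{E:cauchy} and Gauss' summation formula, $\widehat\gamma_0(\zeta)$ is a nonzero multiple of
\[
\sum_{m\ge0}\frac{(\kappa)_m(\bar\kappa)_m}{m!\,(\bar\kappa-\zeta)_{m+1}}=\frac{\Gamma(\bar\kappa-\zeta)\,\Gamma(1-\kappa-\zeta)}{\Gamma(1+\bar\kappa-\kappa-\zeta)\,\Gamma(1-\zeta)},
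\]
where $(\cdot)_m$ is the Pochhammer symbol. If $\kappa\notin\mathbb Z$, this function vanishes at all positive integers. That is impossible for a nonzero function holomorphic at infinity. So $\kappa\in\mathbb Z$.

Let $n$ be the least index such that $\lambda_n,\lambda_{n+1},\ldots$ are consecutive positive integers, say $k+1,k+2,\ldots$ If $n=0$, then (ii) holds with both parameters equal to $k+1$. If $n\ge1$, then \eqref{E:back} and Lemma \ref{L:back} give $\lambda_{n-1}=j\in\{1,\ldots,k\}$, and $j<k$ by minimality. It remains to exclude $n\ge2$.

Suppose that $n\ge2$ and let $a=\lambda_{n-2}$, so that $|a|<j$. By the uniqueness of Newton measures, \eqref{E:back} holds for $\mu'=\mu_{j,k}$. It then holds for $|1-z/j|^2\mu_{j,k}=|\varphi_k|^2\mu_{\mathcal C}$ as well. Indeed, $(1-z/j)/(z-a)$ is a combination of $1$ and $(z-a)^{-1}$, and in $L^2(\mu_{j,k})$ both are orthogonal to the polynomials vanishing at $j$. By Lemma \ref{L:back}, $a$ is an integer with $1\le a<j$. Therefore
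\[
0=\int\frac{j-a}{1-z/a}\,d\mu_{j,k}=\int\Bigl(j\,\frac{1-z/j}{1-z/a}-a\Bigr)d\mu_{j,k}=j\,\langle g_{a,k},g_{j,k}\rangle_{L^2(\mu_{\mathcal C})}-a.
\]
But \eqref{E:g} gives $\langle g_{a,k},g_{j,k}\rangle\le a/k<a/j$, a contradiction.
\end{proof}

\section{Conclusion}
Theorems \ref{T:hypo} and \ref{T:sub} show how far apart the two properties are for Rhaly matrices. For instance, the matrices generated by $\log(1+\frac1{n+1})$, $\tan\frac1{n+2}$ and $\sinh\frac1{n+2}$ are hyponormal \cite{R18}, and none of them is subnormal. It would be interesting to describe the intermediate classes of $k$-hyponormal Rhaly matrices.

Factorable matrices with nonzero entries on and below the diagonal also have bidiagonal inverses. For them, subnormality leads to Newton polynomials that are orthogonal but need not have norm one. We do not know which sequences of nodes can occur in that generality.

\begin{thebibliography}{99}
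\bibitem{BDS} C. Bellavita, E. Dellepiane and G. Stylogiannis, \emph{Boundedness, compactness and Schatten class for Rhaly matrices}, arXiv preprint, March 2025.
\bibitem{Be} G. Bennett, \emph{Some elementary inequalities}, Quart. J. Math. Oxford \textbf{38} (1987), 401--425.
\bibitem{BG} C. A. Berenstein and R. Gay, \emph{Complex Analysis and Special Topics in Harmonic Analysis}, Springer, 1995.
\bibitem{BHS} A. Brown, P. R. Halmos and A. L. Shields, \emph{Ces\`aro operators}, Acta Sci. Math. (Szeged) \textbf{26} (1965), 125--137.
\bibitem{Con} J. B. Conway, \emph{The Theory of Subnormal Operators}, American Mathematical Society, 1991.
\bibitem{Co} C. C. Cowen, \emph{Subnormality of the Ces\`aro operator and a semigroup of composition operators}, Indiana Univ. Math. J. \textbf{33} (1984), 305--318.
\bibitem{GGM} P. Galanopoulos, D. Girela and N. Merch\'an, \emph{Ces\`aro-like operators acting on spaces of analytic functions}, Anal. Math. Phys. \textbf{12} (2022).
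\bibitem{GP} E. A. Gallardo-Guti\'errez and J. R. Partington, \emph{Rhaly operators: more on generalized Ces\`aro operators}, arXiv:2408.03182.
\bibitem{GRT} B. K. Ghosh, B. E. Rhoades and D. Trutt, \emph{Subnormal generalized Hausdorff operators}, Proc. Amer. Math. Soc. \textbf{66} (1977), 261--265.
\bibitem{KST} E. Kay, H. Soul and D. Trutt, \emph{Some subnormal operators and hypergeometric kernel functions}, J. Math. Anal. Appl. \textbf{53} (1976), 237--242.
\bibitem{KT} T. L. Kriete III and D. Trutt, \emph{The Ces\`aro operator in $\ell^2$ is subnormal}, Amer. J. Math. \textbf{93} (1971), 215--225.
\bibitem{R89} H. C. Rhaly, Jr., \emph{Terraced matrices}, Bull. London Math. Soc. \textbf{21} (1989), 399--406.
\bibitem{R14} H. C. Rhaly, Jr., \emph{A superclass of the posinormal operators}, New York J. Math. \textbf{20} (2014), 497--506.
\bibitem{R18} H. C. Rhaly, Jr., \emph{Fresh examples of hyponormal terraced matrices with transcendental entries}, arXiv:1808.02300.
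\bibitem{RT} B. E. Rhoades and D. Trutt, \emph{Cesaro-like operators}, Sarajevo J. Math. \textbf{15} (2019), 283--289.
\bibitem{St} J. G. Stampfli, \emph{Hyponormal operators}, Pacific J. Math. \textbf{12} (1962), 1453--1458.
\bibitem{Vo} S. M. Voronin, \emph{Analytic classification of germs of conformal mappings $(\mathbb C,0)\to(\mathbb C,0)$ with identity linear part}, Funct. Anal. Appl. \textbf{15} (1981), 1--13.
\end{thebibliography}

\end{document}
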